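\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cM}{{\mathcal M}}

\title[Tingley's problem for noncommutative $L_p$-spaces]
{A Short Solution of Tingley's Problem for Haagerup Noncommutative $L_p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Zhu that surjective
isometries between the unit spheres of Haagerup noncommutative $L_p$-spaces,
$1<p\ne2<\infty$, extend to real-linear isometries. It simplifies the
maximal-defect method of OpenAI, and uses only uniform convexity and the
triangle inequality.
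\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $S(X)$ denote the unit sphere of a normed space $X$. The following
question goes back to Tingley \cite{Tingley}.

\begin{problem}\label{prob:Tingley}
Is every surjective isometry $V_0:S(X)\to S(Y)$ between the unit spheres of
two Banach spaces the restriction of a real-linear isometry of $X$ onto $Y$?
\end{problem}

For many years it was answered one class at a time, for instance for
classical $\ell_p$- and $L_p$-spaces \cite{Ding2003,Tan}, for von Neumann
algebras and unital $C^*$-algebras \cite{FP,MO}, and for two-dimensional
spaces \cite{Banakh}. A preprint of OpenAI from September 2026 \cite{OpenAI}
gives a positive answer for all Banach spaces, by means of ultrapowers,
supporting functionals and Darbo's fixed-point theorem.

\subsection{Tingley's problem for noncommutative
\texorpdfstring{$L_p$}{Lp}-spaces}

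Having treated preduals of von Neumann algebras, Mori asked about the other
exponents.

\begin{problem}[{\cite[Problem~6.3]{Mori}}]
Is the answer to Problem~\ref{prob:Tingley} positive when $X$ and $Y$ are
Haagerup noncommutative $L_p$-spaces with $1<p\ne2<\infty$?
\end{problem}

Schatten classes were handled in \cite{FJP,HZSchatten}, and Huang and Zhu
\cite{HZ} then settled the question in full. We reprove their theorem. The
classical case $p=2$ needs no separate treatment, so we include it.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $\cM_1,\cM_2$ be arbitrary von Neumann algebras.
Every surjective isometry $V_0:S(L_p(\cM_1))\to S(L_p(\cM_2))$ extends to a
real-linear isometry of $L_p(\cM_1)$ onto $L_p(\cM_2)$.
\end{theorem}

The proof in \cite{HZ} derives orthogonal additivity from the equality case
of the noncommutative Clarkson inequality, and then divides according to
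dimension. Infinite-dimensional algebras are treated by compression to
corners. Finite-dimensional ones are treated by matching central summands and
quoting the solution for Schatten classes. None of these steps occurs below.

Our starting point is instead the method of \cite{OpenAI}. Consider the
defect
\[
  \|V_0(x)-tV_0(y)\|-\|x-ty\|,\qquad x,y\in S(X),\quad 0\le t\le1,
\]
and suppose that it is not identically zero. Prolonging a segment of nearly
maximal defect gives, in the limit, two chords of the same length $d$. The
point $ty$ cuts the first into pieces $a,b$, and $tV_0(y)$ cuts the second
into pieces $a',b'$, with $a'>a$. Two substitutions in a single inequality
give
\begin{equation}\label{eq:intro}
  \frac{ab'+a'b}{2}\ \le\ d(1-t)\ \le\ a\max\{a',b'\}.
\end{equation}
By symmetry one may assume $a\le b'$, and then the left-hand side exceeds the
right-hand side. So the defect vanishes, and linearity follows at once.

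The defect, the prolongation to a chord, and the device of weighting two
defects so that the norms in $Y$ cancel are taken from \cite{OpenAI}. In
particular, the upper bound in \eqref{eq:intro} is a form of the secant
estimate that opens \cite[Section~5]{OpenAI}. The new step is the lower
bound, which comes from running the comparison in the opposite direction and
allowing negative multiples of $y$. It replaces the rest of that section: the
two parameter regimes, the sign analysis of supporting functionals, and the
perturbation argument. Moreover, uniform convexity lets us work directly with
a maximizing sequence, so the ultrapower, the invariant convex set and the
fixed-point theorem of \cite[Sections~3 and~4]{OpenAI} are not needed. No
result of \cite{HZ} or \cite{OpenAI} is assumed.

\section{Preliminaries}

All spaces are regarded as real normed spaces. A space is \emph{uniformly
convex} if
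\[
  \|u_n\|\to1,\quad \|v_n\|\to1,\quad \|u_n+v_n\|\to2
  \qquad\Longrightarrow\qquad \|u_n-v_n\|\to0.
\]
By normalization, it is enough to check this for unit vectors.

For the construction of the Haagerup space $L_p(\cM)$ of a von Neumann
algebra $\cM$, see \cite{Haagerup,Terp}. We need one classical fact about it.
If $1<p<\infty$ and $s=\max\{p,p/(p-1)\}$, then the Clarkson--McCarthy
inequalities give
\begin{equation}\label{eq:Clarkson}
  \|u+v\|_p^s+\|u-v\|_p^s\le2^s,\qquad u,v\in S(L_p(\cM));
\end{equation}
see \cite[Section~5]{FK} or \cite[Section~5]{PX}. Thus $L_p(\cM)$ is
uniformly convex for every $\cM$.

\section{Proof of the main result}

Throughout this section, $X$ and $Y$ are uniformly convex spaces and
$V_0:S(X)\to S(Y)$ is a surjective isometry. We discard the trivial case
$X=Y=\{0\}$, and abbreviate $V_0(x)$ to $x'$ for $x\in S(X)$. Uniform
convexity enters only through the following standard observation.

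\begin{lemma}\label{lem:convex}
In a uniformly convex space, if $\|v_n\|\to a>0$, $\|w_n\|\to b>0$ and
$\|v_n-w_n\|\to a+b$, then $bv_n+aw_n\to0$.
\end{lemma}

\begin{proof}
We may assume $a\le b$. The norms of $v_n/a$ and $-w_n/b$ tend to $1$, and
\[
  \Bigl\|\frac{v_n}a-\frac{w_n}b\Bigr\|
  \ge\frac{\|v_n-w_n\|}a-\Bigl(\frac1a-\frac1b\Bigr)\|w_n\|
  \longrightarrow2.
\]
Hence $v_n/a+w_n/b\to0$.
\end{proof}

\begin{remark}\label{rem:odd}
For constant sequences, the lemma shows that $\|v\|=\|w\|=\frac12\|v-w\|$
forces $v+w=0$. Taking $v=V_0(x)$ and $w=V_0(-x)$, we recover the known
identity $V_0(-x)=-V_0(x)$; compare \cite{Ding2002}.
\end{remark}

\begin{theorem}\label{thm:distance}
For all $x,y\in S(X)$ and $q\in[-1,1]$, we have $\|x'-qy'\|=\|x-qy\|$.
\end{theorem}

\begin{proof}
Put
\[
  D_q(x,y):=\|x'-qy'\|-\|x-qy\|,\qquad
  \delta:=\sup_{x,y\in S(X),\ |q|\le1}|D_q(x,y)|\le2.
\]
The function $q\mapsto D_q(x,y)$ is $2$-Lipschitz and vanishes at $0$ and
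$1$. By Remark~\ref{rem:odd}, $D_{-q}(x,y)=D_q(x,-y)$. Suppose that
$\delta>0$.

\medskip
\noindent\textbf{Step 1: two chords.}
Passing to $V_0^{-1}$ reverses the sign of the defects, so we may assume that
$D_{t_n}(x_n,y_n)\to\delta$ for some $x_n,y_n\in S(X)$ and $t_n\in[0,1]$ with
$t_n\to t$. Then $D_t(x_n,y_n)\to\delta$, and hence $0<t<1$.

Prolong the segment from $x_n'$ to $ty_n'$ until it meets $S(Y)$ again. By
surjectivity, the endpoint is $z_n'$ for some $z_n\in S(X)$. Along a
subsequence, the limits
\begin{align*}
  a&:=\lim\|x_n-ty_n\|,& b&:=\lim\|z_n-ty_n\|,\\
  a'&:=\lim\|x_n'-ty_n'\|,& b'&:=\lim\|z_n'-ty_n'\|
\end{align*}
exist, and they lie in $[1-t,1+t]$. Since $ty_n'\in[x_n',z_n']$,
\[
  d:=a'+b'=\lim\|x_n'-z_n'\|=\lim\|x_n-z_n\|\le a+b.
\]
On the other hand, $a'=a+\delta$ and $b'\ge b-\delta$. Therefore
\begin{equation}\label{eq:lengths}
  a'-a=b-b'=\delta,\qquad a+b=a'+b'=d,\qquad a'b-ab'=d\delta.
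\end{equation}
From now on we drop the index $n$, and write $o(1)$ for numbers or vectors
tending to zero as $n\to\infty$. Lemma~\ref{lem:convex} gives
\begin{equation}\label{eq:chords}
  b(x-ty)+a(z-ty)=o(1),\qquad b'(x'-ty')+a'(z'-ty')=o(1).
\end{equation}
This configuration is symmetric. Replacing $V_0$ by $V_0^{-1}$ and $(x,y,z)$
by $(z',y',x')$ preserves $t,d,\delta$ and the relations \eqref{eq:lengths}
and \eqref{eq:chords}, while it exchanges
\begin{equation}\label{eq:symmetry}
  a\leftrightarrow b',\qquad a'\leftrightarrow b.
\end{equation}

\medskip
\noindent\textbf{Step 2: one inequality.}
Let $q,r\in[-1,1]$ satisfy
\begin{equation}\label{eq:line}
  a'(r-t)=b'(t-q).
\end{equation}
By \eqref{eq:lengths} and \eqref{eq:chords},
\begin{align*}
  a'b(x-qy)+aa'(z-ry)&=d\delta(t-q)y+o(1),\\
  b'(x'-qy')+a'(z'-ry')&=o(1).
\end{align*}
Take norms, using the triangle inequality in the first line and the
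definition of the defects in the second:
\begin{align*}
  a'b\|x-qy\|&\le aa'\|z-ry\|+d\delta|t-q|+o(1),\\
  a'\|z-ry\|&=b'\|x-qy\|+b'D_q(x,y)-a'D_r(z,y)+o(1).
\end{align*}
Substituting the second line into the first and using $a'b-ab'=d\delta$, we
get
\begin{equation}\label{eq:key}
  d\delta\bigl(\|x-qy\|-|t-q|\bigr)
  \le a\bigl(b'D_q(x,y)-a'D_r(z,y)\bigr)+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 3: two substitutions.}
First take $q=1$. The corresponding $r=t-b'(1-t)/a'$ lies in $[-1,t]$,
because $a'\ge1-t$ and $b'\le1+t$. As $D_1=0$ and $|D_r|\le\delta$,
inequality \eqref{eq:key} and its counterpart under \eqref{eq:symmetry} give
\[
  \|x-y\|\le1-t+\frac{aa'}d+o(1),\qquad
  \|z'-y'\|\le1-t+\frac{bb'}d+o(1).
\]
Since $\|z'-y'\|=\|z-y\|$, the left-hand sides add up to at least
$\|x-z\|=d+o(1)$. Multiplying by $d$ and using $d^2=(a+b)(a'+b')$, we obtain
\begin{equation}\label{eq:lower}
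  ab'+a'b\le2d(1-t).
\end{equation}

Next, start from $q=r=t$ and decrease $q$, increasing $r$ according to
\eqref{eq:line}, until $q=0$ or $r=1$, whichever happens first. There one of
the two defects in \eqref{eq:key} vanishes, and the other has modulus at most
$\delta$. Also $0\le q\le t$, so
$\|x-qy\|-|t-q|\ge(1-q)-(t-q)=1-t$. Hence
\begin{equation}\label{eq:upper}
  d(1-t)\le a\max\{a',b'\}.
\end{equation}

By \eqref{eq:symmetry}, we may assume that $a\le b'$. Adding $\delta$ gives
$a'\le b$. Then
\[
  ab'+a'b\ge a^2+(a')^2>2aa'
  \qquad\text{and}\qquad
  ab'+a'b=2ab'+d\delta>2ab',
\]
which is incompatible with \eqref{eq:lower} and \eqref{eq:upper}. Thus
$\delta=0$.
\end{proof}

Extend $V_0$ radially by setting
\[
  \widetilde V(\alpha x):=\alpha V_0(x),\qquad \alpha\ge0,\quad x\in S(X).
\]

\begin{theorem}\label{thm:linear}
The map $\widetilde V$ is a real-linear isometry of $X$ onto $Y$.
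\end{theorem}

\begin{proof}
It is onto because $V_0$ is, and it is real homogeneous by
Remark~\ref{rem:odd}. For $x,y\in S(X)$ and $0\le\beta\le\alpha$ with
$\alpha>0$, Theorem~\ref{thm:distance} with $q=\beta/\alpha$ gives
$\|\alpha x'-\beta y'\|=\|\alpha x-\beta y\|$. So $\widetilde V$ is an
isometry.

Additivity follows by the usual argument for strictly convex spaces
\cite{Baker}. Given $u_1,u_2\in X$, put $m=(u_1+u_2)/2$. The two vectors
$\widetilde V(u_i)-\widetilde V(m)$ have norm $\frac12\|u_1-u_2\|$, and their
difference has norm $\|u_1-u_2\|$. By Remark~\ref{rem:odd} their sum is zero,
that is,
\[
  \widetilde V(u_1)+\widetilde V(u_2)=2\widetilde V(m)
  =\widetilde V(u_1+u_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Clarkson}, Theorem~\ref{thm:linear} applies to $X=L_p(\cM_1)$
and $Y=L_p(\cM_2)$.
\end{proof}

\end{document}
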